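# A short proof of the Hutzenthaler–Taylor time-reversal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Taylor identified the stationary time reversal of a diffusion on $[0,1]$ that jumps to the boundary at Poisson times. It is a diffusion that jumps off the boundary, either on arrival or when a local time reaches an exponential threshold. We give a short proof of the full theorem. Two integrations by parts in the forward equation produce a solution of the backward resolvent equation, including its boundary conditions. One application of the Itô–Tanaka formula then identifies this solution. The coefficients need not be analytic.

## 1. The theorem

Let $\lambda\ge0$ and $v,\mu\in C^2[0,1]$. Let $w_0\colon[0,1]\to[0,1]$ be continuous and put $w_1=1-w_0$. Assume
$$
v(0)=v(1)=0,\qquad v>0\text{ on }(0,1),\qquad v'(0)>0>v'(1),\qquad \mu(0)>0>\mu(1).
$$
These are the hypotheses of [HT], except that $v,\mu,w_0$ are there assumed analytic. The *forward process* $p$ is the Markov process on $[0,1]$ with generator
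$$
Gf=\tfrac12vf''+\mu f'+\lambda\sum_{i=0}^1w_i\cdot\bigl(f(i)-f\bigr),\qquad f\in C^2[0,1].
$$
We show in Lemma 2 that $p$ has a unique stationary law, with a positive density in $C^2(0,1)$. We write $\pi$ for both the law and the density, and $\eta(f)=\int f\,d\eta$ for any measure $\eta$. Following [HT], define
$$
\tilde\mu=-\mu+\frac{(v\pi)'}{\pi},\qquad \tilde Af=\tfrac12vf''+\tilde\mu f',
$$
$$
\tilde S(x)=\int_{1/2}^x\exp\Bigl(-\int_{1/2}^y\frac{2\tilde\mu}{v}\Bigr)dy,\qquad \tilde m=\frac1{v\tilde S'},
$$
and, for $i\in\{0,1\}$,
$$
\kappa_i=\pi(w_i),\qquad \nu_i(dx)=\frac{w_i(x)\pi(x)}{\kappa_i}\,dx,\qquad r_i=\lim_{x\to i}\lambda\kappa_i\frac{\tilde m(x)}{\pi(x)}.
$$
If $\kappa_i=0$, there will be no jumps from $i$, and we put $\nu_i=\pi$ for definiteness.

The *backward process* $\tilde p$ moves as the diffusion governed by $\tilde A$. Let $L_x(t)$ be the continuous occupation density of this diffusion with respect to $\tilde m(x)\,dx$. Let $R_0,R_1$ be independent exponential variables with rates $r_0,r_1$, where $R_i=0$ if $r_i=\infty$ and $R_i=\infty$ if $r_i=0$. At the first time that the diffusion is at an endpoint $i$ with $L_i(t)\ge R_i$, the process jumps to a point with law $\nu_i$ and starts afresh. Section 3 spells out this construction.

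**Theorem** ([HT, Theorem 2.1] for analytic coefficients). *If $p(0)$ and $\tilde p(0)$ have law $\pi$, then for every $T\ge0$*
$$
\bigl(\tilde p(t):0\le t\le T\bigr)\overset{d}{=}\bigl(p(T-t):0\le t\le T\bigr).
$$
*Moreover,*
$$
\begin{cases}
r_i=0&\text{if }\lambda w_i\equiv0,\\
0<r_i<\infty&\text{if }\lambda w_i\not\equiv0\text{ and }2|\mu(i)|<|v'(i)|,\\
r_i=\infty&\text{if }\lambda w_i\not\equiv0\text{ and }2|\mu(i)|\ge|v'(i)|.
\end{cases}\tag{1}
$$

Equality in law refers to finite-dimensional distributions, or equivalently to the laws of the càdlàg versions.

### Previous work

The only earlier proof of the general theorem that I know is the original one [HT, Sections 3–7]. It rests on eleven lemmas and has five main steps:

1. An eigen-differential expansion gives a smooth stationary density.
2. Frobenius theory gives the boundary asymptotics of $\pi$, and hence of $\tilde\mu$, $\tilde S$ and $\tilde m$. The logarithmic case $2\mu(i)=v'(i)$ is treated separately.
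3. Mandl's theorem on non-local boundary conditions provides a semigroup.
4. Its generator is shown to be adjoint to $G$.
5. The generator of $\tilde p$ is computed at the boundary, using the Itô–Tanaka formula and a second-moment estimate for local time at small times.

Colantoni, D'Ovidio and Pagnini [CDP] prove the analogous result for reflected Brownian motion on a half-line with resetting, where $\pi$ is explicit. Their stationary result also uses duality of generators. Evans and Hening [EH] study the related connection between $h$-transforms and killing by local time.

### What is new

The contribution is the proof. We start from the adjoint of the *forward* resolvent, which exists and is bounded simply because $\pi$ is stationary. An elementary lemma shows that it solves the backward boundary value problem. We therefore never have to construct a solution of that problem, or differentiate a semigroup at the boundary.

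This removes the spectral expansion, the Frobenius theory, Mandl's theorem, the core for the backward generator and the local-time estimates. One use of l'Hôpital's rule covers all cases with $r_i=\infty$, including the logarithmic one. The removal of analyticity is a by-product.

Two ideas used below are classical. One is that duality gives time reversal (Nelson [Ne], Nagasawa [Na]). The other is the treatment of an elastic boundary by an exponential functional of local time (Itô and McKean [IM]). The function $h$ in Section 2 is suggested by Doob's $h$-transform, but we use no theory of $h$-transforms.

### Standard facts used

**(F1) The forward process.** The closure of $G$ generates a Feller semigroup $(P_t)$ on $C[0,1]$. See [EK, Theorem 8.2.1] for the diffusion part and [EK, Section 1.7] for the bounded jump part. Since $[0,1]$ is compact, a stationary law exists (Krylov–Bogolyubov). With $U_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$, every stationary law $\pi$ and every $f\in C^2[0,1]$ satisfy
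$$
\pi(Gf)=0,\qquad U_\alpha(\alpha f-Gf)=f\quad(\alpha>0).\tag{2}
$$

**(F2) Reflected Brownian motion.** Let $W$ be Brownian motion on an interval with zero, one or two reflecting barriers. It has a jointly continuous occupation density $\ell^z_t$ with respect to Lebesgue measure on that interval, and $\ell^z$ grows only when $W=z$. Tanaka's formula reads
$$
dW=dB+\tfrac12\,d\ell^{\,\rm left}-\tfrac12\,d\ell^{\,\rm right},
$$
where $B$ is a Brownian motion and there is one local-time term for each barrier present. If $F$ is $C^1$ with absolutely continuous derivative, the Itô–Tanaka formula gives
$$
F(W_t)=F(W_0)+\int_0^tF'(W)\,dW+\tfrac12\int\ell^z_t\,F''(z)\,dz .
$$
See [RY, Section VI.1].

We also use the usual construction of a one-dimensional diffusion from its scale and speed [IM, Chapter 5], recalled in Section 3. No result of [HT] is used.

## 2. The forward equation

The *flux* of a function $n\in C^1(0,1)$ is
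$$
J_n=\mu n-\tfrac12(vn)'.
$$
For functions defined on $(0,1)$, values at $0$ and $1$ mean one-sided limits.

**Lemma 1.** *Let $\alpha\ge0$, and let $\varphi$ be continuous and integrable on $(0,1)$. Suppose that a finite signed measure $\eta$ on $[0,1]$ satisfies*
$$
\eta(\alpha f-Gf)=\int_0^1f\varphi\,dx\qquad\text{for all }f\in C^2[0,1].
$$
*Then $\eta$ has a density $n\in C^2(0,1)$, and*
$$
J_n'=\varphi-(\alpha+\lambda)n,\qquad J_n(i)=(-1)^i\lambda\,\eta(w_i)\quad(i=0,1).
$$

*Proof.* The hypothesis says that $\eta(\tfrac12vf''+\mu f')+\sigma(f)=0$, where
$$
\sigma=\lambda\eta(w_0)\delta_0+\lambda\eta(w_1)\delta_1+\varphi\,dx-(\alpha+\lambda)\eta .
$$
Taking $f=1$ shows that $\sigma$ has total mass zero. Integration by parts therefore gives $\sigma(f)=-\int f'(x)\,\sigma[0,x]\,dx$, and so
$$
\eta(\tfrac12vf'')+\theta(f')=0,\qquad\text{where }\theta(dx)=\mu(x)\,\eta(dx)-\sigma[0,x]\,dx .
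$$
Taking $f(x)=x$ shows that $\theta$ also has total mass zero. A second integration by parts gives $\eta(\tfrac12vf'')=\int f''(x)\,\theta[0,x]\,dx$. Since $f''$ is an arbitrary continuous function, the restriction of $\eta$ to $(0,1)$ has the density
$$
n(x)=2\,\theta[0,x]/v(x).
$$

Now $\theta[0,x]$ tends to $\mu(0)\eta\{0\}$ as $x\downarrow0$, and to $-\mu(1)\eta\{1\}$ as $x\uparrow1$. Both limits vanish, because $n$ is integrable while $1/v$ is integrable at neither endpoint. So $\eta$ has no atoms, and for $0<x<1$
$$
\tfrac12v(x)n(x)=\int_0^x\bigl(\mu(y)n(y)-\sigma[0,y]\bigr)dy,\qquad
\sigma[0,x]=\lambda\eta(w_0)+\int_0^x\bigl(\varphi-(\alpha+\lambda)n\bigr)dy .
$$
These equations show in turn that $n$ is continuous, $C^1$ and $C^2$, and that $J_n(x)=\sigma[0,x]$. This gives $J_n'$ and $J_n(0)$. Finally, $J_n(1)=-\sigma\{1\}=-\lambda\eta(w_1)$. ∎

**Lemma 2.** *The stationary law is unique and has a positive density $\pi\in C^2(0,1)$. The function $h=\tilde m/\pi$ has limits $h(i)\in[0,\infty]$. The limits $r_i$ exist and satisfy (1), and*
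$$
r_i=\lambda\kappa_i\,h(i),\qquad r_i=\infty\iff h(i)=\infty .\tag{3}
$$

*Proof.* By (2), Lemma 1 applies to any stationary law with $\alpha=0$ and $\varphi=0$. So the law has a density $\pi\in C^2(0,1)$, whose flux $J=J_\pi$ satisfies
$$
J'=-\lambda\pi,\qquad J(i)=(-1)^i\lambda\kappa_i .\tag{4}
$$
The first equation is a homogeneous linear second-order ODE for $\pi$, nonsingular on $(0,1)$. A zero of $\pi\ge0$ would also be a zero of $\pi'$, forcing $\pi\equiv0$. Hence $\pi>0$.

If there were two stationary laws, the positive and negative parts of their difference would be invariant, since each is dominated by its image under $P_t$, which has the same mass. These parts are mutually singular, which contradicts positivity.

Put $s=1/\bigl((v\pi)^2\tilde S'\bigr)$, so that $h=sv\pi$. The definition of $\tilde\mu$ gives $s'/s=-2\mu/v$. Therefore
$$
(svn)'=-2sJ_n\quad\text{for all }n\in C^1(0,1),\qquad\text{and in particular }h'=-2sJ.\tag{5}
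$$
By the symmetry $x\mapsto1-x$, it suffices to consider $i=0$. Since $\pi>0$, we have $\lambda\kappa_0=0$ exactly when $\lambda w_0\equiv0$.

If $\lambda\kappa_0=0$, then $r_0=0$. Also $J\le0$ by (4), so $h$ is nondecreasing and $h(0)<\infty$.

If $\lambda\kappa_0>0$, then $h'/s\to-2\lambda\kappa_0<0$ at $0$. So $h(0)\in(0,\infty]$ exists, and it is finite exactly when $s$ is integrable at $0$. We have
$$
\frac{s'(x)}{s(x)}=-\frac{2\mu(0)}{v'(0)\,x}+O(1),
$$
so $s(x)$ is comparable to $x^{-2\mu(0)/v'(0)}$. This is integrable at $0$ exactly when $2\mu(0)<v'(0)$. This proves (1) and (3). ∎

## 3. The backward process

This section writes out the definition of $\tilde p$. Call an endpoint $i$ *reflecting* if $\tilde S(i)$ and $r_i$ are both finite. Let $I$ be $(0,1)$ together with the reflecting endpoints. By (3), $\tilde m=h\pi$ is integrable on compact subsets of $I$.

Let $W$ be Brownian motion on $\tilde S(I)$, reflected at the images of the reflecting endpoints, and run up to its exit time $H\le\infty$ from $\tilde S(I)$. The clock
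$$
\Gamma_t=\int_0^1\ell_t^{\tilde S(x)}\,\tilde m(x)\,dx
$$
is finite, continuous and strictly increasing on $[0,H)$. Let $\gamma$ be its inverse and put $\tau=\Gamma_{H-}$. The diffusion governed by $\tilde A$ and its local times are
$$
Y_t=\tilde S^{-1}(W_{\gamma_t}),\qquad L_x(t)=\ell^{\tilde S(x)}_{\gamma_t}\qquad(t<\tau,\ x\in I).
$$
By the definition of the clock,
$$
\int_0^tf(Y_q)\,dq=\int_0^1f(x)L_x(t)\,\tilde m(x)\,dx,\tag{6}
$$
which is the normalization of local time in [HT].

An endpoint with infinite $\tilde S(i)$ is never reached. If $W$ has no endpoint through which to exit, it is recurrent and $\tau=\infty$. Otherwise $H<\infty$ almost surely. Thus on $\{\tau<\infty\}$ the limit $Y_\tau:=Y_{\tau-}$ exists and is an endpoint $i$ with $r_i=\infty$, from which the jump is immediate. The first jump time of $\tilde p$ is therefore
$$
\zeta=\tau\wedge\inf\{t<\tau:L_i(t)\ge R_i\text{ for some reflecting }i\},
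$$
where $R_0,R_1$ are independent of $W$. We set $\tilde p=Y$ on $[0,\zeta)$. If $\zeta<\infty$, then $Y_\zeta$ is an endpoint $i$. We draw $\tilde p(\zeta)$ from $\nu_i$ and repeat the construction independently from that point.

Let $\zeta_k$ be the $k$-th jump time and let $\alpha>0$. Since $\zeta>0$ almost surely, $\rho=\max_i\mathbf E_{\nu_i}e^{-\alpha\zeta}$ is less than $1$, and
$$
\mathbf E_x\,e^{-\alpha\zeta_k}\le\rho^{k-1}\longrightarrow0 .\tag{7}
$$
So $\tilde p$ is a càdlàg process defined for all times.

It is also a time-homogeneous Markov process on $I$. Indeed, $Y$ is Markov and its local times are additive functionals. Given the history up to a fixed time, the unspent thresholds $R_i-L_i$ are again independent exponentials with the same rates. We write $\tilde P_t$ and $\tilde U_\alpha$ for the semigroup and resolvent of $\tilde p$.

## 4. Proof of the theorem

Fix $\alpha>0$ and $g\in C[0,1]$. Define a finite signed measure $\eta$ on $[0,1]$ by
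$$
\eta(f)=\pi(g\,U_\alpha f).
$$
Stationarity gives $|\eta(f)|\le\alpha^{-1}\|g\|_\infty\,\pi(|f|)$. By (2), Lemma 1 applies to $\eta$ with $\varphi=g\pi$. Hence
$$
\eta(dx)=u(x)\pi(x)\,dx,\qquad u\in C^2(0,1),\qquad |u|\le\|g\|_\infty/\alpha .
$$
We will show that $u=\tilde U_\alpha g$.

### Step 1: $u$ solves the backward boundary value problem

Put $a_i=\nu_i(u)$, so that $\eta(w_i)=\kappa_ia_i$. The flux of $u\pi$ is
$$
K=uJ-\tfrac12v\pi u',\tag{8}
$$
and Lemma 1 and (4) give
$$
K'=\bigl(g-(\alpha+\lambda)u\bigr)\pi,\qquad K(i)=a_iJ(i).\tag{9}
$$

*The interior.* Differentiate (8), using $J'=-\lambda\pi$ and $J-\frac12(v\pi)'=-\tilde\mu\pi$. The result is $K'=-(\lambda u+\tilde Au)\pi$. Comparison with (9) gives
$$
\tilde Au=\alpha u-g\qquad\text{on }(0,1).\tag{10}
$$

*An endpoint with $r_i=\infty$.* Here $h(i)=\infty$ and $J(i)\neq0$. By (5), $(uh)'=-2sK$ and $h'=-2sJ$. We apply l'Hôpital's rule, in the form that requires only the denominator to tend to infinity:
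$$
u(i)=\lim_{x\to i}\frac{uh}{h}=\lim_{x\to i}\frac KJ=a_i .\tag{11}
$$

*A reflecting endpoint.* Put $Du=u'/\tilde S'$. Since $1/\tilde S'=hv\pi$, equation (8) gives $Du=2h\,(uJ-K)$, which is bounded near $i$. As $\tilde S(i)$ is finite, the limit $u(i)$ exists. By (3), (4) and (9),
$$
\tfrac12(-1)^iDu(i)=r_i\bigl(u(i)-a_i\bigr).\tag{12}
$$

### Step 2: $u$ is the resolvent of the backward process

Start $Y$ at $x\in(0,1)$. In this step, sums over $i$ run over the reflecting endpoints.

Let $F=u\circ\tilde S^{-1}$. Then $F'\circ\tilde S=Du$, and by (10)
$$
(Du)'=2\tilde m\,\tilde Au=2\tilde m\,(\alpha u-g).
$$
The right side is integrable on compact subsets of $I$. So on each compact subinterval of $\tilde S(I)$, the function $F$ is $C^1$ with absolutely continuous derivative.

Apply (F2) to $F(W)$ and change time by $\gamma$. By (6) and (12), for $t<\tau$,
$$
du(Y_t)=dM_t+(\alpha u-g)(Y_t)\,dt+\sum_ir_i\bigl(u(i)-a_i\bigr)\,dL_i(t),\tag{13}
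$$
where $M_t=\int_0^{\gamma_t}F'(W)\,dB$.

To localize, exhaust $\tilde S(I)$ by increasing compact intervals containing $W_0$. Let $H_k$ be the minimum of $k$ and the exit time of $W$ from the $k$-th interval. Then $\tau_k=\Gamma_{H_k}$ increases to $\tau$, and $M$ stopped at $\tau_k$ is a continuous martingale.

Put $\Lambda_t=\sum_ir_iL_i(t)$ and $Z_t=e^{-\alpha t-\Lambda_t}$, and define
$$
N_t=Z_t\,u(Y_t)+\int_0^tZ_q\,g(Y_q)\,dq+\sum_ia_i\int_0^tZ_q\,r_i\,dL_i(q).
$$
Since $L_i$ grows only when $Y=i$, (13) gives $dN=Z\,dM$. Also $|N_t|\le\|g\|_\infty/\alpha$, because $Z_t+\int_0^tZ_q(\alpha\,dq+d\Lambda_q)=1$. Hence $u(x)=\mathbf E_xN_{\tau_k}$. Letting $k\to\infty$ and using (11) and bounded convergence, we obtain
$$
u(x)=\mathbf E_x\Bigl[\int_0^\tau Z_t\,g(Y_t)\,dt+\sum_ia_i\int_0^\tau Z_t\,r_i\,dL_i(t)+\mathbf 1_{\{\tau<\infty\}}Z_{\tau-}\,a_{Y_\tau}\Bigr].\tag{14}
$$

Given $Y$, the exponential thresholds have the following effect:

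- For $t<\tau$, there is no jump by time $t$ with probability $e^{-\Lambda_t}$.
- The first jump occurs in $dt$, from the reflecting endpoint $i$, with probability $e^{-\Lambda_t}r_i\,dL_i(t)$.
- If $\tau<\infty$, the first jump occurs at time $\tau$, from $Y_\tau$, with probability $e^{-\Lambda_{\tau-}}$.

Moreover, $a_i$ is the mean value of $u$ just after a jump from $i$. Thus (14) is exactly the case $k=1$ of
$$
u(x)=\mathbf E_x\Bigl[\int_0^{\zeta_k}e^{-\alpha t}g(\tilde p(t))\,dt+\mathbf 1_{\{\zeta_k<\infty\}}\,e^{-\alpha\zeta_k}\,u(\tilde p(\zeta_k))\Bigr].
$$
The general case follows by induction, because $\tilde p$ starts afresh from a point of $(0,1)$ at each jump. Since $u$ is bounded, letting $k\to\infty$ and using (7) gives $u=\tilde U_\alpha g$ on $(0,1)$.

### Step 3: Duality and reversal

We have proved that
$$
\pi(g\,U_\alpha f)=\eta(f)=\pi(f\,\tilde U_\alpha g)\qquad\text{for all }\alpha>0\text{ and }f,g\in C[0,1].
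$$
The functions $t\mapsto\pi(gP_tf)$ and $t\mapsto\pi(f\tilde P_tg)$ are bounded and right-continuous, and they have the same Laplace transform. Hence
$$
\pi(g\,P_tf)=\pi(f\,\tilde P_tg)\qquad(t\ge0).\tag{15}
$$
Products of continuous functions determine a finite measure on $[0,1]^2$, so (15) holds for all bounded Borel $f$ and $g$.

Let $0=t_0<\dots<t_k=T$, put $d_j=t_j-t_{j-1}$, and let $f_0,\dots,f_k$ be bounded Borel functions. The Markov property of both processes and $k$ applications of (15) give
$$
\begin{aligned}
\mathbf E_\pi\prod_{j=0}^kf_j(\tilde p(t_j))
&=\pi\Bigl(f_0\,\tilde P_{d_1}\bigl(f_1\cdots\tilde P_{d_k}f_k\bigr)\Bigr)\\
&=\pi\Bigl(f_k\,P_{d_k}\bigl(f_{k-1}\cdots P_{d_1}f_0\bigr)\Bigr)
=\mathbf E_\pi\prod_{j=0}^kf_j(p(T-t_j)).
\end{aligned}
$$
This is the asserted equality in law. Formula (1) was proved in Lemma 2. ∎
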